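\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqe}{\mathbb{F}_{q^{e}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\unrho}{{\underline{\rho}}}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\bV}{\overline{V}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}
\title[Induced characters by counting forms]
{Induced characters of the finite projective general linear group
by counting bilinear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Henderson's decomposition of the permutation
characters of $PGL_n(\Fq)$ on the cosets of its symplectic and orthogonal
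similitude subgroups. Two elementary counts of bilinear forms take the place
of Lusztig's formula for finite symmetric spaces.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $q$ is an \textbf{odd} prime power and $n\geq2$ is \textbf{even}.
Taken up to scalars, the nondegenerate alternating and symmetric bilinear forms
on $\Fq^n$ fall into three orbits under $PGL_n(\Fq)$: the alternating forms,
the symmetric forms of Witt index $n/2$, and those of Witt index $n/2-1$. The
respective stabilizers are written $PGSp_n(\Fq)$, $PGO_n^+(\Fq)$ and
$PGO_n^-(\Fq)$. Henderson \cite[Theorems 2.1 and 2.2]{pgl} found the
multiplicity of every irreducible character in
\[ I^{Sp}=\Ind_{PGSp_n(\Fq)}^{PGL_n(\Fq)}(1)\quad\text{and}\quad
I^{\epsilon}=\Ind_{PGO_n^\epsilon(\Fq)}^{PGL_n(\Fq)}(1),\qquad\epsilon=\pm1. \]
Our purpose is to give a simpler proof of these two theorems, in full.

The corresponding problem for $GL_n(\Fq)$ was solved by Bannai, Kawanaka and
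Song \cite{bks} for the symplectic group, and by Henderson \cite{symm} for the
orthogonal groups. Both \cite{symm} and \cite{pgl} start from Lusztig's formula
\cite[Theorem 3.3]{lusztig} for the invariants of a symmetric subgroup in a
Deligne--Lusztig representation. To apply it, \cite{pgl} classifies double
cosets by involutions in a Weyl group, counts their rational forms, computes
a sign character on each disconnected stabilizer, and converts the resulting
sums by four identities for characters of symmetric groups. We know of no other
published proof.

None of these ingredients is used here, and neither are the results for
$GL_n(\Fq)$, which come out as a special case. We assume Green's description of
the characters of $GL_n(\Fq)$, which is needed to state the theorems, and the
textbook identities of Cauchy, Littlewood and Pieri for Schur functions.

The idea is to count the forms which a matrix multiplies by a given scalar, and
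to treat this count, for all dimensions at once, as a symmetric function.
Restricting forms to a subspace gives a functional equation for it
(Proposition \ref{eqnprop}). A solution of this equation is determined by its
values on indecomposable matrices (Lemma \ref{uniquelemma}), and on those the
forms are easy to count (Proposition \ref{countprop}). So we need only write
down a product which satisfies the equation and has the right values.

Several of the tools have precedents. The use of Harish-Chandra restriction as
a coproduct, and of its primitive elements, comes from Zelevinsky \cite{zel}.
Proposition \ref{eqnprop} is a Mackey formula, in the spirit of the geometric
lemma of \cite{bz} and of van Leeuwen's work \cite{vl} on classical groups.
Related links between counts of forms and identities of Littlewood type, at the
level of Hall--Littlewood functions, appear in \cite{fg} and \cite{svp}.
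Lemma \ref{pierilemma} is proved by the method of
\cite[I.5, Examples 5--8]{macdonald}.

The shape of the answer is already visible for the \textbf{unipotent}
characters $\chi^\rho$, $\rho\vdash n$, where $\chi^{(n)}$ is trivial. The
multiplicity of $\chi^\rho$ in $I^{Sp}$ is the coefficient of the Schur function
$s_\rho$ in $\prod_{i\leq j}(1-x_ix_j)^{-1}$. Its multiplicity in $I^\epsilon$
is the coefficient of $s_\rho$ in
\[ \Bigl(\frac14\prod_i(1+x_i)^2+\frac\epsilon2\prod_i(1-x_i^2)
+\frac14\prod_i(1+x_i^2)\Bigr)\prod_{i\leq j}(1-x_ix_j)^{-1}. \]

\begin{example}
The degree $2$ part of the last expression is
$s_{(2)}+\frac{1+\epsilon}{2}s_{(1^2)}$. Thus the Steinberg character of
$PGL_2(\Fq)$ occurs once in $I^+$ and does not occur in $I^-$.
\end{example}

\section{Notation and Statement of Results}

A partition $\mu$ has size $|\mu|$, transpose $\mu'$, and $m_i(\mu)$ parts equal
to $i$. It is \emph{even} if all its parts are even, so $\mu'$ is even exactly
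when all $m_i(\mu)$ are even. We write $s_\mu$ for Schur functions and $p_r$ for
power sums, and use the following facts from \cite[I.4, I.5]{macdonald}:
\begin{gather}
\prod_{i,j}(1-x_iy_j)^{-1}=\sum_\mu s_\mu(x)s_\mu(y),\label{cauchy}\\
\prod_{i\leq j}(1-x_ix_j)^{-1}=\sum_{\mu\text{ even}}s_\mu,\qquad
\prod_{i<j}(1-x_ix_j)^{-1}=\sum_{\mu'\text{ even}}s_\mu,\label{littlewood}\\
s_\mu\prod_i(1+ux_i)=\sum_\lambda u^{|\lambda|-|\mu|}s_\lambda.\label{pieri}
\end{gather}
In \eqref{pieri}, $\lambda$ runs over the partitions obtained by adding at most
one box to each row of $\mu$. Also, for the inner product in which the $s_\mu$
are orthonormal, the adjoint of multiplication is $F\mapsto F(x,y)$, evaluation
on the union of two sets of variables.

We label characters as in \cite{pgl}. Let $L_e$ be the character group of
$\Fqe^\times$, with pairing $\lng a,\xi\rng_e$. When $e\mid e'$, embed $L_e$ in
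$L_{e'}$ by composing with the norm, and let $L$ be the union of all the $L_e$.
Then $L_e$ is the fixed set of $\sigma^e$, where $\sigma(\xi)=\xi^q$. Let $m_\xi$
be the size of the $\sigma$-orbit of $\xi$, and let $\Xi$ be a set of orbit
representatives. Let $N(\xi)\in L_1$ be the restriction of $\xi\in L_{m_\xi}$ to
$\Fq^\times$, and put $d_\xi=\lng-1,\xi\rng_{m_\xi}$. For a family of partitions
$\unrho=(\rho_\xi)_{\xi\in\Xi}$, almost all empty, put
\[ \|\unrho\|=\sum_\xi m_\xi|\rho_\xi|,\qquad
\Pi(\unrho)=\prod_\xi N(\xi)^{|\rho_\xi|}. \]
Sums and products over $\xi$ are over $\Xi$ unless otherwise indicated.

Let $\cO=\Fq[X,X^{-1}]$. A conjugacy class in some $GL_k(\Fq)$ is the same as an
isomorphism class of finite $\cO$-modules. The indecomposable modules are the
$M_{f,r}=\cO/(f^r)$, where $r\geq1$ and $f\neq X$ is a monic irreducible
polynomial. Let $R$ be the direct product, over $k\geq0$, of the spaces of class
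functions on $GL_k(\Fq)$. It is a ring under Harish-Chandra induction,
\[ (FF')(M)=\sum_{W\subseteq M}F(W)F'(M/W), \]
the sum being over submodules. We need Green's theory \cite{green} in the
following form; see \cite[IV.3, IV.4, IV.6]{macdonald}, where all the labelling
partitions are transposed.

\begin{itemize}
\item[(G1)] $R$ is the ring of formal series symmetric in each of the sets of
variables $x_\xi=(x_{\xi,1},x_{\xi,2},\dots)$, $\xi\in\Xi$, where $x_{\xi,i}$ has
degree $m_\xi$. The irreducible characters of $GL_k(\Fq)$ are the
$\chi^\unrho=\prod_\xi s_{\rho_\xi}(x_\xi)$ with $\|\unrho\|=k$, and the central
character of $\chi^\unrho$ is $\Pi(\unrho)$.
\item[(G2)] For $\xi\in\Xi$ and $e=m_\xi r$, put
$b_e(\xi)=(-1)^{e-r}p_r(x_\xi)$, and extend $b_e$ to $L_e$ so that it is constant
on $\sigma$-orbits. If $M_{f,k}$ has dimension $e$, then the value of $b_e(\xi)$
on it is $\sum_{f(a)=0}\lng a,\xi\rng_e$.
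\end{itemize}

The $b_e(\xi)$ are the basic characters attached to the torus $\Fqe^\times$. The
irreducible characters of $PGL_n(\Fq)$ are the $\chi^\unrho$ with
$\|\unrho\|=n$ and $\Pi(\unrho)=1$.

Fix a nonsquare $\beta\in\Fq^\times$ and a square root
$\sqrt\beta\in\mathbb{F}_{q^2}$. Suppose $\Pi(\unrho)=1$. When all $|\rho_\xi|$
are even (for the first formula), or all $m_\xi|\rho_\xi|$ are even (for the
second), define
\[ \Pi_{1/2}(\unrho)=\prod_\xi N(\xi)^{|\rho_\xi|/2},\qquad
\Phi(\unrho)=\prod_{\xi:\,\rho_\xi\neq\emptyset}
\lng\sqrt\beta,\xi\rng_{m_\xi|\rho_\xi|}. \]
Both have square $1$. Finally, for a partition $\mu$, let
\begin{align*}
C^+(\mu)&=\prod_i(m_i(\mu)+1),\qquad
C^0(\mu)=\begin{cases}1&\text{if $\mu'$ is even,}\\0&\text{otherwise,}\end{cases}\\
C^-(\mu)&=\begin{cases}
(-1)^{m_2(\mu)+m_6(\mu)+m_{10}(\mu)+\cdots}\prod_i(m_{2i}(\mu)+1)
&\text{if all $m_{2i+1}(\mu)$ are even,}\\
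0&\text{otherwise.}\end{cases}
\end{align*}
Here are Henderson's theorems. In both, $\|\unrho\|=n$ and $\Pi(\unrho)=1$.

\begin{theorem}\label{spthm}
The multiplicity $\lng\chi^\unrho,I^{Sp}\rng$ is $1$ if all $\rho_\xi$ are even
and $\Pi_{1/2}(\unrho)=1$, and is $0$ otherwise.
\end{theorem}

\begin{theorem}\label{othm}
We have $\lng\chi^\unrho,I^\epsilon\rng=\frac14T_1+\frac\epsilon2T_2+\frac14T_3$,
where
\begin{align*}
T_1&=\prod_{d_\xi=1}C^+(\rho_\xi)\prod_{d_\xi=-1}C^0(\rho_\xi),\\
T_2&=\begin{cases}1&\text{if all $\rho_\xi'$ are even and $\Pi_{1/2}(\unrho)=1$,}\\
0&\text{otherwise,}\end{cases}\\
T_3&=(-1)^{n/2}\,\Phi(\unrho)
\prod_{\substack{d_\xi=1\\m_\xi\text{ odd}}}C^-(\rho_\xi)
\prod_{\substack{d_\xi=1\\m_\xi\text{ even}}}C^+(\rho_\xi)
\prod_{d_\xi=-1}C^0(\rho_\xi).
\end{align*}
\end{theorem}
\noindent
(If some $m_\xi|\rho_\xi|$ is odd, the factor of $T_3$ indexed by $\xi$ vanishes,
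and $T_3$ is understood to be $0$.)

We will obtain these theorems from product formulas for three elements of $R$.
Fix a nontrivial additive character $\psi$ of $\Fq$. For a nondegenerate
symmetric form $B$ on $V$, let
\[ \gamma(B)=|V|^{-1/2}\sum_{v\in V}\psi(B(v,v)). \]
This is multiplicative on orthogonal sums. On a hyperbolic plane, $B(v,v)$ takes
the value $0$ exactly $2q-1$ times and every other value $q-1$ times, so
$\gamma(B)=1$. On an anisotropic plane the counts are $1$ and $q+1$, so
$\gamma(B)=-1$. Hence $\gamma(B)=\epsilon$ for the forms on $\Fq^n$ which define
$PGO_n^\epsilon(\Fq)$.

For $\alpha\in\Fq^\times$, an \emph{$\alpha$-form} on a finite $\cO$-module $M$
is a nondegenerate $\Fq$-bilinear form with $B(Xv,Xw)=\alpha B(v,w)$. Define
$A_\alpha,S_\alpha,D_\alpha\in R$, each with constant term $1$, by
\begin{align*}
A_\alpha(M)&=\text{the number of alternating $\alpha$-forms on $M$},\\
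S_\alpha(M)&=\text{the number of symmetric $\alpha$-forms on $M$},\\
D_\alpha(M)&=\text{the sum of $\gamma(B)$ over the symmetric $\alpha$-forms $B$ on $M$}.
\end{align*}
A matrix fixes the class of $B$ modulo scalars exactly when $B$ is an
$\alpha$-form for some $\alpha$, and each class contains $q-1$ forms. So on
$GL_n(\Fq)$,
\[ I^{Sp}=\frac1{q-1}\sum_\alpha A_\alpha,\qquad
I^\epsilon=\frac1{2(q-1)}\sum_\alpha(S_\alpha+\epsilon D_\alpha). \]
An $\alpha$-form for $g$ is a $c^2\alpha$-form for $cg$. Therefore, if $\chi$ is
an irreducible character of $PGL_n(\Fq)$, its coefficient in $A_\alpha$,
$S_\alpha$ or $D_\alpha$ depends only on $\alpha$ modulo squares. This gives
\begin{equation}\label{reduction}
\lng I^{Sp},\chi\rng=\tfrac12\lng A_1+A_\beta,\chi\rng,\qquad
\lng I^\epsilon,\chi\rng=\tfrac14\lng S_1+\epsilon(D_1+D_\beta)+S_\beta,\chi\rng.
\end{equation}

From now on $\alpha\in\{1,\beta\}$ and $z_\xi=\lng\alpha,\xi\rng_{m_\xi}^{-1}$.

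\begin{theorem}\label{adthm}
We have
\[ A_\alpha=\prod_\xi\prod_{i\leq j}(1-z_\xi x_{\xi,i}x_{\xi,j})^{-1},\qquad
D_\alpha=\prod_\xi\prod_{i<j}(1-z_\xi x_{\xi,i}x_{\xi,j})^{-1}. \]
\end{theorem}

The formula for $S_\alpha$ involves constants $\delta_\xi$ and $u_\xi$. If
$\alpha=1$, put $\delta_\xi=d_\xi$ and $u_\xi=1$. If $\alpha=\beta$, put
$\delta_\xi=d_\xi$ for $m_\xi$ even and $\delta_\xi=-1$ for $m_\xi$ odd, and
choose $u_\xi\in\C^\times$ so that
\begin{equation}\label{udef}
u_\xi^r=(-1)^{m_\xi r/2}\lng\sqrt\beta,\xi\rng_{m_\xi r}^{-1}
\quad\text{for all $r\geq1$ with $m_\xi r$ even.}
\end{equation}
(It is enough to arrange this for the least such $r$; the other cases are its
powers.)

\begin{theorem}\label{sthm}
We have $S_\alpha=A_\alpha E$, where
$E=\prod_\xi\prod_i(1+u_\xi x_{\xi,i})(1+\delta_\xi u_\xi x_{\xi,i})$.
\end{theorem}

On $GL_n(\Fq)$, the functions $A_1$ and $\frac12(S_1+\epsilon D_1)$ are the
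characters induced from the trivial characters of $Sp_n(\Fq)$ and
$O_n^\epsilon(\Fq)$. So the case $\alpha=1$ recovers their decompositions as well.

\section{Proof of Theorems \ref{adthm} and \ref{spthm}}

We treat $A_\alpha$, $D_\alpha$ and $S_\alpha$ together as far as possible. Let
$y=(y_\xi)$ be a second copy of the variables $x=(x_\xi)$.

\begin{proposition}\label{eqnprop}
Each of $F=A_\alpha,S_\alpha,D_\alpha$ satisfies
\begin{equation}\label{functional}
F(x,y)=F(x)F(y)\prod_\xi\prod_{i,j}(1-z_\xi x_{\xi,i}y_{\xi,j})^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $W\subseteq V$ be finite vector spaces over $\Fq$, let $\bV=V/W$, and take
$g_1\in GL(W)$ and $g_2\in GL(\bV)$. The elements of $GL(V)$ which preserve $W$
and induce $(g_1,g_2)$ form a coset $g\Gamma$, where $\Gamma$ is the group acting
trivially on $W$ and $\bV$. Let $\Delta F(g_1,g_2)$ be the average of $F$ over
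$g\Gamma$. By Frobenius reciprocity $\Delta$ is adjoint to multiplication in $R$,
so (G1) identifies $\Delta F$ with $F(x,y)$.

We first classify the $\Gamma$-orbits of nondegenerate symmetric (respectively,
alternating) forms $B$ on $V$. Such a form determines:
\begin{itemize}
\item subspaces $U=W\cap W^\perp$ of $W$ and $U'=(W+W^\perp)/W$ of $\bV$;
\item nondegenerate forms $B_1$ on $W/U$ and $B_2$ on $U'\cong W^\perp/U$, of the
same kind as $B$;
\item a perfect pairing $B_0:U\times(\bV/U')\to\Fq$.
\end{itemize}
These data are unchanged by $\Gamma$. Conversely, given any such data, choose
decompositions $W=U\oplus W_1$ and $\bV=U'\oplus Y$. For each linear section
$\tau:\bV\to V$, let $B_\tau$ be the form for which
\begin{equation}\label{normalform}
V=W_1\perp\tau U'\perp(U\oplus\tau Y),
\end{equation}
the first two summands carry $B_1$ and $B_2$, and $U$ and $\tau Y$ are totally
isotropic and paired by $B_0$. It has the given data. The $B_\tau$ form one
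$\Gamma$-orbit, since $\Gamma$ is transitive on sections.

Every $B$ with these data is some $B_\tau$. To see this, start with a section
such that $\tau U'\subseteq W^\perp$, and correct it three times. Add a map
$Y\to W_1$ to get $\tau Y\perp W_1$, using the nondegeneracy of $B_1$. Add a map
$U'\to U$ to get $\tau U'\perp\tau Y$, using that $B_0$ is perfect. Finally add
the map $\phi:Y\to U$ defined by $B(\phi v,\tau w)=-\frac12B(\tau v,\tau w)$,
which makes $\tau Y$ totally isotropic. No step disturbs the earlier ones. So the
orbits correspond bijectively to the data. In the symmetric case,
\eqref{normalform} also gives $\gamma(B)=\gamma(B_1)\gamma(B_2)$.

Now consider the contribution of one orbit $\mathcal B$ to $\Delta F(g_1,g_2)$.
If pulling back by $g$ carries $\mathcal B$ to $\alpha\mathcal B$, then each
$B\in\mathcal B$ is an $\alpha$-form for exactly $|\Gamma|/|\mathcal B|$ elements
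of $g\Gamma$. The contribution is then $1$, or $\gamma(B_1)\gamma(B_2)$ if
$F=D_\alpha$. Otherwise the contribution is $0$. In terms of the data, the
condition says that $U$ and $U'$ are stable under $g_1$ and $g_2$, and that
$B_0,B_1,B_2$ are all multiplied by $\alpha$. Regarding $W$ and $\bV$ as
$\cO$-modules, we obtain a sum over submodules
\[ \Delta F(W,\bV)=\sum_{U\subseteq W,\ U'\subseteq\bV}
F(W/U)\,F(U')\,\Omega(U,\bV/U'), \]
where $\Omega(M,M')$ is the number of perfect pairings $M\times M'\to\Fq$ which
$X$ multiplies by $\alpha$. As $R$ is commutative, this says that
$F(x,y)=F(x)F(y)\Omega$.

It remains to find $\Omega$. It vanishes on modules of different dimensions. For
$a,b\in GL_k(\Fq)$, $\Omega(a,b)$ counts the $c\in GL_k(\Fq)$ with
$a^tcb=\alpha c$, that is, with $cbc^{-1}=\alpha(a^t)^{-1}$. Since $a^t$ is
conjugate to $a$, column orthogonality gives
$\Omega(a,b)=\sum_\chi\chi(\alpha^{-1}a)\chi(b)$. By (G1),
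\[ \Omega=\sum_\unrho\prod_\xi z_\xi^{|\rho_\xi|}
s_{\rho_\xi}(x_\xi)s_{\rho_\xi}(y_\xi), \]
and by \eqref{cauchy} this is the product in \eqref{functional}.
\end{proof}

For each monic irreducible $f\neq X$, define $c_f:R\to\C[[t]]$ by
\[ c_f(F)=\sum_{r\geq0}F(M_{f,r})\,t^r,\qquad M_{f,0}=0. \]
The module $M_{f,r}$ has just one submodule of each length $i\leq r$; it is
isomorphic to $M_{f,i}$, with quotient $M_{f,r-i}$. So $c_f$ is a ring
homomorphism, and it commutes with formal logarithms. Writing $h=\deg f$, we can
restate (G2) as
\begin{equation}\label{cfb}
c_f(b_e(\xi))=t^{e/h}\sum_{a\in\Fqe,\ f(a)=0}\lng a,\xi\rng_e,
\end{equation}
the sum being empty unless $h\mid e$.

\begin{lemma}\label{uniquelemma}
Suppose $F,F'\in R$ have constant term $1$ and satisfy \eqref{functional}. If
$c_f(F)=c_f(F')$ for all $f$, then $F=F'$.
\end{lemma}

\begin{proof}
If not, let $P$ be the nonzero homogeneous component of $F-F'$ of least degree
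$e\geq1$. The terms of total degree $e$ in \eqref{functional} give
$P(x,y)=P(x)+P(y)$. So $P$, as a polynomial in the power sums $p_r(x_\xi)$, is
additive and hence linear. Thus $P=\sum_{\xi\in L_e}\lambda_\xi b_e(\xi)$, with
$\lambda_\xi\in\C$ constant on $\sigma$-orbits. Let $a\in\Fqe^\times$ have minimal
polynomial $f$, of degree $h$. Then
\[ 0=P(M_{f,e/h})=h\sum_{\xi\in L_e}\lambda_\xi\lng a,\xi\rng_e. \]
By linear independence of characters all $\lambda_\xi$ vanish, a contradiction.
\end{proof}

Let $*$ be the involution of the $\Fq$-algebra $\cO$ with $X^*=\alpha X^{-1}$,
and let $K$ be the field $\cO/(f)$. There are three possibilities for $f$.
\begin{itemize}
\item[(a)] The ideal $(f)$ is not $*$-stable. Then no two roots of $f$, equal or
not, have product $\alpha$.
\item[(b)] The ideal $(f)$ is $*$-stable and $f\nmid X^2-\alpha$. Then $*$ is
nontrivial on $K$, so $h$ is even and $\alpha/a=a^{q^{h/2}}$ for every root $a$.
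Put $Q=q^{h/2}$.
\item[(c)] $f\mid X^2-\alpha$. Then $*$ is trivial on $K$, and $\alpha/a=a$ for
every root $a$. Put $Q=q^h$.
\end{itemize}

\begin{proposition}\label{countprop}
The series $c_f(A_\alpha)$, $c_f(D_\alpha)$, $c_f(S_\alpha)$ are as follows.
\[ \renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
 & c_f(A_\alpha) & c_f(D_\alpha) & c_f(S_\alpha)\\ \hline
\textup{(a)} & 1 & 1 & 1\\
\textup{(b)} & \dfrac{1-t}{1-Qt} & \dfrac{1+t}{1+Qt} & \dfrac{1-t}{1-Qt}\\
\textup{(c)} & \dfrac{1-t^2}{1-Qt^2} & 1 & \dfrac{(1-t)(1+Qt)}{1-Qt^2}
\end{array} \]
\end{proposition}

\begin{proof}
Let $M=M_{f,r}$ with $r\geq1$. An $\alpha$-form satisfies $B(pv,w)=B(v,p^*w)$ for
all $p\in\cO$. If one exists, then $(f^*)^r$ kills $M$, so $(f)$ is $*$-stable.
This settles (a).

In the other cases $*$ acts on the local ring $M$ and on its unique minimal ideal
$J=f^{r-1}M$. Denote the eigenspaces by $M^\pm$ and $J^\pm$. The $\alpha$-forms
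are exactly the forms $B(v,w)=\varphi(vw^*)$, where $\varphi=B(\cdot,1)$ is a
linear functional whose kernel contains no nonzero ideal; that is,
$\varphi(J)\neq0$. The form is symmetric when $\varphi(M^-)=0$, and alternating
when $\varphi(M^+)=0$. Hence
\begin{equation}\label{countsa}
S_\alpha(M)=|M^+|\bigl(1-|J^+|^{-1}\bigr),\qquad
A_\alpha(M)=|M^-|\bigl(1-|J^-|^{-1}\bigr).
\end{equation}
To find $D_\alpha(M)$, sum $\psi(\varphi(vv^*))$ over all functionals $\varphi$
on $M^+$, and subtract the sum over those which kill $J^+$. The result is $|M^+|$
if $vv^*=0$, and $0$ otherwise, minus $|M^+|/|J^+|$ if $vv^*\in J$. Now $vv^*=0$
exactly when $v\in f^{\lceil r/2\rceil}M$, and $vv^*\in J$ exactly when
$v\in f^{\lfloor r/2\rfloor}M$. Summing over $v$, we get
\begin{equation}\label{countd}
D_\alpha(M)=\frac{|M^+|}{|M|^{1/2}}
\Bigl(|K|^{\lfloor r/2\rfloor}-\frac{|K|^{\lceil r/2\rceil}}{|J^+|}\Bigr).
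\end{equation}

Let $\pi=X-X^*=X^{-1}(X^2-\alpha)$, so that $\pi^*=-\pi$. In case (b), $\pi$ is a
unit of $M$ which interchanges the eigenspaces. So $|K|=Q^2$, $|M^\pm|=Q^r$ and
$|J^\pm|=Q$. Then \eqref{countsa} and \eqref{countd} give
\[ A_\alpha(M)=S_\alpha(M)=(-1)^rD_\alpha(M)=Q^{r-1}(Q-1). \]
In case (c), $\pi$ generates the maximal ideal of $M$, and $*$ acts on
$\pi^iM/\pi^{i+1}M$ as $(-1)^i$. So $|K|=Q$, $|M^+|=Q^{\lceil r/2\rceil}$ and
$|M^-|=Q^{\lfloor r/2\rfloor}$, while $J=J^+$ for odd $r$ and $J=J^-$ for even
$r$. Thus $D_\alpha(M)=0$, and $Q^{\lceil r/2\rceil-1}(Q-1)$ is the value of
$S_\alpha(M)$ for odd $r$ and of $A_\alpha(M)$ for even $r$, the other one being
$0$. Summing the geometric series gives the table.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adthm}]
Let $F_+$ and $F_-$ be the products claimed to equal $A_\alpha$ and $D_\alpha$.
Both visibly satisfy \eqref{functional}. By Proposition \ref{eqnprop} and Lemma
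\ref{uniquelemma}, it suffices to check that $c_f(F_\pm)$ agree with the first two
columns of the table. We have
\[ \log F_\pm=\sum_\xi\sum_{r\geq1}\frac{z_\xi^r}{2r}
\bigl(p_r(x_\xi)^2\pm p_{2r}(x_\xi)\bigr)
=\sum_{e\geq1}\frac1{2e}\sum_{\xi\in L_e}\lng\alpha,\xi\rng_e^{-1}
\bigl(b_e(\xi)^2\pm b_{2e}(\xi)\bigr), \]
on putting $e=m_\xi r$ and spreading each term over the $m_\xi$ elements of its
orbit. Apply \eqref{cfb}, noting that
$\lng a,\xi\rng_{2e}=\lng a^{1+q^e},\xi\rng_e$ for $\xi\in L_e$. Orthogonality of
the characters of $\Fqe^\times$ gives
\[ \log c_f(F_\pm)=\sum_{e\geq1}\frac{q^e-1}{2e}\,(n_e\pm n_e')\,t^{2e/h}. \]
Here $n_e$ counts the roots $a\in\Fqe$ of $f$ for which $\alpha/a$ is also a root,
and $n_e'$ counts the roots $a\in\mathbb{F}_{q^{2e}}$ with $a^{q^e}=\alpha/a$.

In case (a), all $n_e$ and $n_e'$ vanish. In case (b), $n_e=h$ when $e$ is an even
multiple of $h/2$, and $n_e'=h$ when $e$ is an odd multiple of $h/2$; otherwise
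they vanish. Putting $e=kh/2$, the sum becomes
\[ \sum_{k\geq1}\frac{Q^k-1}{k}(\pm t)^k=\log\frac{1\mp t}{1\mp Qt}. \]
In case (c), $n_e=n_e'$ is $h$ when $h\mid e$, and $0$ otherwise. The sum is $0$
for $F_-$, and for $F_+$ it is
\[ \sum_{k\geq1}\frac{Q^k-1}{k}\,t^{2k}=\log\frac{1-t^2}{1-Qt^2}. \]
All of these agree with Proposition \ref{countprop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spthm}]
By Theorem \ref{adthm} and \eqref{littlewood}, the coefficient of $\chi^\unrho$ in
$A_\alpha$ is $0$ unless all $\rho_\xi$ are even. In that case it is
$\prod_\xi z_\xi^{|\rho_\xi|/2}=\lng\alpha,\Pi_{1/2}(\unrho)\rng_1^{-1}$. The
character $\Pi_{1/2}(\unrho)$ has square $1$, so its average over
$\alpha\in\{1,\beta\}$ is $1$ if it is trivial and $0$ if not. Now use
\eqref{reduction}.
\end{proof}

\section{Proof of Theorems \ref{sthm} and \ref{othm}}

\begin{proof}[Proof of Theorem \ref{sthm}]
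Since $E(x,y)=E(x)E(y)$, the product $A_\alpha E$ satisfies \eqref{functional}, as
does $S_\alpha$. By Lemma \ref{uniquelemma} and Proposition \ref{countprop}, we
need only show that $c_f(E)$ is $(1+Qt)/(1+t)$ in case (c), and $1$ otherwise.

Let $h_0\in\{1,2\}$ be the degree of $\sqrt\alpha$ over $\Fq$, and let
$e=m_\xi r$. Since $\lng-1,\xi\rng_e=d_\xi^r$, the definitions of $\delta_\xi$ and
$u_\xi$ give
\[ (1+\delta_\xi^r)u_\xi^r=\begin{cases}
(-1)^{e+e/h_0}\sum_{a=\pm\sqrt\alpha}\lng a,\xi\rng_e^{-1}&\text{if $h_0\mid e$,}\\
0&\text{otherwise.}\end{cases} \]
The right-hand side is unchanged when $\xi$ is replaced by $\xi^q$. Therefore
\begin{align*}
\log E&=\sum_\xi\sum_{r\geq1}\frac{(-1)^{r-1}}{r}(1+\delta_\xi^r)u_\xi^r\,p_r(x_\xi)\\
&=\sum_{h_0\mid e}\frac{(-1)^{e/h_0-1}}{e}\sum_{\xi\in L_e}\,
\sum_{a=\pm\sqrt\alpha}\lng a,\xi\rng_e^{-1}\,b_e(\xi).
\end{align*}
By \eqref{cfb} and orthogonality, $c_f$ kills this unless some root of $f$ is
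$\pm\sqrt\alpha$, which is case (c). Then $h=h_0$, all $h$ roots of $f$
contribute, and putting $e=kh$ gives
\[ \log c_f(E)=\sum_{k\geq1}\frac{(-1)^{k-1}}{k}(Q^k-1)\,t^k
=\log\frac{1+Qt}{1+t}.\qedhere \]
\end{proof}

It remains to expand $S_\alpha$ in Schur functions.

\begin{lemma}\label{pierilemma}
For $(\delta,\zeta)=(1,1)$, $(-1,1)$, $(-1,-1)$, the coefficient of $s_\rho$ in
\[ \prod_i(1+x_i)(1+\delta x_i)\prod_{i\leq j}(1-\zeta x_ix_j)^{-1} \]
is $C^+(\rho)$, $C^0(\rho)$, $C^-(\rho)$ respectively.
\end{lemma}

\begin{proof}
Put $w_{2i}=\zeta^i$ and $w_{2i+1}=\delta\zeta^i$ for $i\geq0$. Every partition
$\lambda$ arises from a unique even partition by adding at most one box to each
row. So \eqref{littlewood} and \eqref{pieri} give
\[ \prod_i(1+\delta x_i)\prod_{i\leq j}(1-\zeta x_ix_j)^{-1}
=\sum_\lambda w_{\lambda_1}w_{\lambda_2}\cdots\,s_\lambda. \]
Multiply by $\prod_i(1+x_i)$ and use \eqref{pieri} again. The $\lambda$ which
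contribute to $s_\rho$ are obtained by choosing, for each $i$, how many of the
rows of $\rho$ of length $i$ lose a box. The coefficient of $s_\rho$ is therefore
\[ \prod_{i\geq1}\ \sum_{j=0}^{m_i(\rho)}w_{i-1}^{\,j}\,w_i^{\,m_i(\rho)-j}. \]
If $w_{i-1}=w_i$, the $i$th factor is $w_i^{m_i(\rho)}(m_i(\rho)+1)$. If
$w_{i-1}=-w_i$, it is $1$ or $0$ according as $m_i(\rho)$ is even or odd. In the
three cases, $w_0,w_1,w_2,\dots$ repeats the block $(1)$, $(1,-1)$,
$(1,-1,-1,1)$ respectively, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{othm}]
We evaluate the terms of \eqref{reduction}. The proof of Theorem \ref{spthm}, with
the second identity of \eqref{littlewood} in place of the first, gives
$\lng D_1+D_\beta,\chi^\unrho\rng=2T_2$.

By Theorems \ref{adthm} and \ref{sthm}, the factor of $S_\alpha$ indexed by $\xi$
is the series of Lemma \ref{pierilemma} in the variables $u_\xi x_{\xi,i}$, with
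$\delta=\delta_\xi$ and $\zeta=z_\xi/u_\xi^2$. If $\alpha=1$, then $u_\xi=1$ and
$(\delta,\zeta)=(d_\xi,1)$, so $\lng S_1,\chi^\unrho\rng=T_1$.

Let $\alpha=\beta$, and write $m=m_\xi$. Since
$(\sqrt\beta)^{1+q^m}=(-1)^m\beta$, the case $r=2$ of \eqref{udef} gives
\[ u_\xi^2=(-1)^m\lng(-1)^m\beta,\xi\rng_m^{-1}=(-d_\xi)^mz_\xi. \]
So $\zeta=(-d_\xi)^m$, and
\[ (\delta,\zeta)=\begin{cases}
(1,1)&\text{if $d_\xi=1$ and $m_\xi$ is even,}\\
(-1,1)&\text{if $d_\xi=-1$,}\\
(-1,-1)&\text{if $d_\xi=1$ and $m_\xi$ is odd.}\end{cases} \]
By Lemma \ref{pierilemma}, $\lng S_\beta,\chi^\unrho\rng$ is
$\prod_\xi u_\xi^{|\rho_\xi|}$ times the three products in the definition of
$T_3$. It vanishes unless all $m_\xi|\rho_\xi|$ are even, and in that case
\eqref{udef} gives
\[ \prod_\xi u_\xi^{|\rho_\xi|}=(-1)^{n/2}\Phi(\unrho)^{-1}
=(-1)^{n/2}\Phi(\unrho). \]
Hence $\lng S_\beta,\chi^\unrho\rng=T_3$, and \eqref{reduction} gives the theorem.
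\end{proof}

\end{document}
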